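\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{array}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Obs}[Teo]{Remark}
\newtheorem{Que}[Teo]{Question}

\newcommand{\VR}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\Kf}{\overline{K^\flat}}

\title[On the supports of $p$-adic algebraic numbers]{On the supports of $p$-adic algebraic numbers and the distances to their conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 12J10; Secondary 11S20, 13A18, 13F25}
\keywords{Hahn series, support, limit point, conjugates, digit sum, Artin--Schreier extension}

\begin{document}

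\begin{abstract}
A $p$-adic algebraic number $\theta$ has an expansion $\sum[a_\gamma]p^\gamma$ with well-ordered support in $\Q$. We prove that the first limit point of order $r$ of this support is the least value of an $r$-fold difference $(\sigma_1-1)\cdots(\sigma_r-1)\theta$, where the $\sigma_i$ fix the series with no finite limits. When these points exist, they eventually follow a periodic pattern with rational slope at most $1/(p-1)$. We also determine which sets of rational numbers lie in the support of an algebraic element. This settles the part concerning supports of a problem raised by Kedlaya in 2001: the bounded digit sums of characteristic $p$ are replaced by digit sums of exactly linear growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and set $F=W(k)[1/p]$. By the work of Lampert \cite{Lam} and Poonen \cite{Poo}, the algebraic closure of $F$ embeds in the field of $p$-adic Hahn series
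\[
x=\sum_{\gamma\in\Q}[a_\gamma]p^\gamma\qquad(a_\gamma\in k).
\]
Here $[a]$ is the Teichm\"uller representative of $a$, and the \textbf{support} $\supp(x)=\{\gamma\mid a_\gamma\neq0\}$ is well-ordered. Our subject is the shape of this set when $x$ is algebraic over $F$.

Each $q\in\Z[1/p]$ is uniquely of the form $n-\sum_{i\geq1}b_ip^{-i}$, with $n\in\Z$, $0\leq b_i<p$ and almost all $b_i$ zero. The \textbf{digit sum} of $q$ is $s(q)=\sum b_i$. Kedlaya \cite{Ke1} proved that if a series in $k((t^\Q))$ is algebraic over $k((t))$, then there is a positive integer $a$ such that $s(a\gamma)$ is defined and bounded on its support. For $p$-adic series he obtained such a bound only for each truncation separately \cite{Ke2,Ke3}. At the end of \cite{Ke2} he observed that a global bound appears to fail for the equation $x^p-p^{p-1}x=p^{p-1}$. He presented this as an obstacle to recognizing the algebraic elements, and called for a better understanding of it. We formulate the part of his problem that concerns supports as follows.

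\begin{Que}\label{Qdigits}
Which subsets of $\Q$ are contained in the support of an element algebraic over $F$? How fast do the digit sums grow along the support of a given element?
\end{Que}

Large digit sums are forced by limit points of high order. Denote by $\lambda_r(x)$ the least point of the $r$-th derived set of $\supp(x)$ in $\R$, and put $\lambda_r(x)=\infty$ if that set is empty. Equivalently, $\lambda_r(x)$ is the real number at which the first $\omega^r$ terms of $x$ end.

\begin{Que}\label{Qlimits}
What are the numbers $\lambda_r(\theta)$ for an algebraic element $\theta$?
\end{Que}

Both questions refine that of Lampert, who asked for the possible order types of $\supp(\theta)$. Kedlaya showed that the order type is at most $\omega^\omega$, and suggested that it is always finite, $\omega$ or $\omega^\omega$. After partial results in \cite{WY1,WY2}, Wang and Yuan \cite{WY3} recently proved this for elements algebraic over $\Q_p$, and characterized those of order type at most $\omega$. For all the other algebraic numbers, their theorem shows that the digit sums are unbounded and that every $\lambda_r(\theta)$ is finite. However, the order type records neither the rate of growth of the digit sums nor the position of the limit points. The explicit information known to us comes from initial segments of particular expansions, such as those of the roots of unity \cite{WY0}.

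Our method comes from Novacoski's paper \cite{Nov}. He compares the distances from $\theta$ to its conjugates with the distances from $\theta$ to the base field. He does this over fields of series with \emph{no finite limits}, where algebraic relations are excluded by showing that an infinite tail of a support cannot cancel. We apply this idea to tails of every order. Let $K$ be the field of all series with no finite limits, let $G=\gal(\overline K/K)$ and set
\[
\mu_r(\theta)=\min\{v\big((\sigma_1-1)\cdots(\sigma_r-1)\theta\big)\mid\sigma_1,\ldots,\sigma_r\in G\}.
\]
Theorems \ref{equal} and \ref{mixed} answer Question \ref{Qlimits}, in equal and in mixed characteristic, by the formula
\begin{equation}\label{main}
\lambda_r(\theta)=\mu_r(\theta)\qquad\mbox{for every }r.
\end{equation}
For $r=1$ it says that $\sup_{c\in K}v(\theta-c)$ is the least value of $\theta'-\theta$, for $\theta'$ a conjugate of $\theta$. This case is familiar from the Ax--Sen--Tate theory over perfect and deeply ramified fields (compare \cite{Ax,LB}). To our knowledge the formula is new for $r\geq2$.

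Formula \eqref{main} turns the location of the limit points into a problem about the group ring of a finite $p$-group. In Theorem \ref{growth} we deduce that, for $\theta\in\overline K\setminus K$ in mixed characteristic, there are positive integers $A,B$ with
\[
\lambda_{r+A}(\theta)=\lambda_r(\theta)+B\ \mbox{ for all large }r,\qquad\frac BA\leq\frac1{p-1}.
\]
This contains the trichotomy of \cite{WY3}. It also proves the transcendence of series whose order type is $\omega^\omega$ (Remark \ref{transc}).

For positive integers $a$ and $c$, set
\[
T_{a,c}=\{\gamma\in\Q_{\geq0}\mid a\gamma\in\Z[1/p]\mbox{ and }s(a\gamma)\leq c\gamma\}.
\]
Theorem \ref{digits} answers Question \ref{Qdigits}. A set lies in the support of an algebraic element if and only if an integer translate of it lies in some $T_{a,c}$. Moreover, the growth of the digit sums is at least linear for every algebraic element outside the fields $F(p^{1/j})$. These are statements about supports. We do not give a criterion for algebraicity in terms of the coefficients, which is the other part of Kedlaya's problem.

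Several further ideas are borrowed. Germs of supports, taken modulo germs of smaller order, were used by Berarducci \cite{Ber} in characteristic zero. The passage from $k((t^\Q))$ to $p$-adic series through Witt vectors is Kedlaya's. The field in Section \ref{secupper} is built in the manner of Rayner \cite{Ray}. The series in Section \ref{secconverse} comes from Dwork's splitting functions \cite{Dw}, and its coefficients are estimated as in Stickelberger's congruence.

The following table lists the results.
\begin{center}
\small
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{3.1cm}>{\raggedright\arraybackslash}p{6.1cm}>{\raggedright\arraybackslash}p{2.6cm}@{}}
\hline
Setting & Conclusion & Location\\
\hline
Equal or mixed characteristic & $\lambda_r=\mu_r$ on the completion of $\overline K$. & Theorems \ref{equal} and \ref{mixed}\\
Mixed characteristic, $\theta\in\overline K\setminus K$ & The differences $\lambda_{r+1}(\theta)-\lambda_r(\theta)$ are eventually periodic. & Theorem \ref{growth}\\
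Elements algebraic over $F$ & Up to translation, the supports and the sets $T_{a,c}$ have the same subsets. & Theorem \ref{digits}\\
Kedlaya's equation; roots of unity & All the numbers $\lambda_r$ are computed. & Section \ref{secexamples}\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Notation and terminology}
We write $\N_0$ for the set of non-negative integers and $\VR_L$ for the valuation ring of a valued field $L$. Fix a divisible subgroup $\Gamma$ of $\R$ containing $\Q$. The letter $\HH$ stands for one of two fields.

In \textbf{equal characteristic}, $\HH=k((t^\Gamma))$. In \textbf{mixed characteristic}, $\HH$ is the quotient of $W(k)((t^\Gamma))$ by the ideal of all series $\sum c_\gamma t^\gamma$ such that $\sum_{n\in\Z}c_{\gamma+n}p^n=0$ for every $\gamma$. The image of $t^\gamma$ is written $p^\gamma$, and every element has a unique expansion $\sum[a_\gamma]p^\gamma$ with well-ordered support. In both cases $\HH$ is algebraically closed, and it is complete for the valuation $v(x)=\min\supp(x)$ \cite{Poo}.

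If a series in $W(k)((t^\Gamma))$ has support $S$, then the support of its image lies in $S+\N_0$. Thus in both cases
\begin{equation}\label{carry}
\begin{aligned}
\supp(x\pm y)&\subseteq(\supp(x)\cup\supp(y))+\N_0,\\
\supp(xy)&\subseteq\supp(x)+\supp(y)+\N_0.
\end{aligned}
\end{equation}

A \textbf{seminorm} on a vector space over a valued field is a map $\nu$ to $\R\cup\{\infty\}$ such that $\nu(x+y)\geq\min\{\nu(x),\nu(y)\}$ and $\nu(cx)=v(c)+\nu(x)$. It is a \textbf{norm} if only $0$ has value $\infty$. For every seminorm and every $N\in\R$,
\begin{equation}\label{perturb}
\nu(y)\geq N\ \Longrightarrow\ \min\{\nu(x+y),N\}=\min\{\nu(x),N\}.
\end{equation}
Over a complete field, any two norms on a finite-dimensional space differ by a bounded amount, and finite-dimensional subspaces of normed spaces are closed.

\subsection{Limit points}
Let $S\subseteq\R$ be well-ordered. Denote by $S^{(0)}$ its closure, which is again well-ordered, and by $S^{(r+1)}$ the set of limit points of $S^{(r)}$. For $x\in\HH$ and $r\in\N_0$ put
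\[
\lambda_r(x)=\min\supp(x)^{(r)},\qquad\mbox{where }\min\emptyset=\infty.
\]
For $r\geq1$, the points of $S^{(r)}$ are the finite suprema of the initial segments of $S$ whose order type is a nonzero multiple of $\omega^r$. Hence $\lambda_r(x)\leq N$ if and only if $\supp(x)\cap(-\infty,N)$ has order type at least $\omega^r$.

The operation $S\mapsto S^{(r)}$ commutes with finite unions and with locally finite unions. In particular,
\begin{equation}\label{translates}
(S+T)^{(r)}=S^{(r)}+T\quad\mbox{if }T\mbox{ is finite below every real bound}.
\end{equation}
Following \cite{Nov}, we say that $x$ has \textbf{no finite limits} if its support is finite below every real bound, that is, if $\lambda_1(x)=\infty$. Let $K$ be the set of these series.

\begin{Lema}\label{seminorm}
The set $K$ is a complete subfield of $\HH$. Each $\lambda_r$ is a seminorm over $K$, and $\lambda_r\geq v$.
\end{Lema}
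\begin{proof}
Clearly $\lambda_r\geq v$. By \eqref{carry} and \eqref{translates}, $\lambda_r$ is ultrametric and $\lambda_r(cx)\geq v(c)+\lambda_r(x)$ for $c\in K$. Taking $r=1$, we see that $K$ is a closed subring. It contains all monomials, so the geometric series shows that it is a field. Applying the last inequality to $c^{-1}$ turns it into an equality.
\end{proof}

\subsection{Differences of conjugates}
The field $K$ is perfect and Henselian, with divisible value group and algebraically closed residue field. Therefore $G=\gal(\overline K/K)$ is a pro-$p$ group. We view $\overline K$ inside $\HH$ and denote its closure by $C$. The group $G$ acts on $C$ by isometries.

Let $I$ be the augmentation ideal of $\Z[G]$. For $x\in C$ put
\[
\mu_r(x)=\inf\{v(ax)\mid a\in I^r\}.
\]
For $r\geq1$, the ideal $I^r$ is additively generated by the products $(\sigma_1-1)\cdots(\sigma_r-1)$, so this agrees with the definition in the introduction. Each $\mu_r$ is a seminorm over $K$, and $\mu_r\geq v$.

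\section{The equal characteristic case}
In this section $\HH=k((t^\Gamma))$. We compare the $K$-subspaces
\[
R_r=\{x\in\overline K\mid\lambda_r(x)=\infty\}\quad\mbox{and}\quad B_r=\{x\in\overline K\mid I^rx=0\}.
\]
Both sequences are increasing, and $R_0=B_0=\{0\}$. We have
\begin{equation}\label{power}
\lambda_r(x^p)=p\lambda_r(x)\quad\mbox{and}\quad\mu_r(x^p)=p\mu_r(x),
\end{equation}
so the Frobenius map is bijective on each of these subspaces.

\subsection{Fixed vectors of Frobenius}
Let $P$ be a $k$-vector space with an injective additive map $\Phi\colon P\to P$ such that $\Phi(cu)=c^p\Phi(u)$ for $c\in k$. Let $\mathcal P$ be the set of formal sums $u=\sum_{\gamma\in\R}u_\gamma t^\gamma$, with $u_\gamma\in P$, having finitely many nonzero terms below every real bound. This is a $K$-vector space, normed by $w(u)=\min\{\gamma\mid u_\gamma\neq0\}$. We extend $\Phi$ to $\mathcal P$ by $\Phi(u)=\sum\Phi(u_\gamma)t^{p\gamma}$.

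\begin{Lema}\label{fixed}
Every finite-dimensional $K$-subspace $V$ of $\mathcal P$ with $\Phi(V)\subseteq V$ is spanned by vectors fixed by $\Phi$.
\end{Lema}
\begin{proof}
Vectors whose values are distinct modulo $\Gamma$ are linearly independent. Take a nonzero $u\in V$. Since $w(\Phi^iu)=p^iw(u)$, we get $(p^i-p^j)w(u)\in\Gamma$ for some $i\neq j$. Hence $w(u)\in\Gamma$.

Set $V_0=\{u_0\mid u\in V,\ w(u)\geq0\}$. This is a $\Phi$-stable $k$-subspace of $P$. Its dimension is at most $\dim_KV$, because lifts of independent vectors are independent. An injective $p$-linear operator on a finite-dimensional space over an algebraically closed field admits a basis of fixed vectors. Let $e$ be a vector in such a basis of $V_0$, and take $u\in V$ with $w(u-e)>0$. Then $\Phi^nu=e+\Phi^n(u-e)$ tends to $e$. As $V$ is closed, $e\in V$. Thus $V_0\subseteq V$.

Now take any nonzero $u\in V$ and put $\gamma=w(u)\in\Gamma$. Then $u_\gamma\in V_0$, so $u-u_\gamma t^\gamma\in V$. By induction, all the exponents of $u$ lie in $\Gamma$ and all its coefficients lie in $V_0$. Hence $V=KV_0$.
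\end{proof}

\subsection{The two filtrations}
\begin{Prop}\label{filtr}
Let $(X_r)$ be either of the sequences $(R_r)$ and $(B_r)$. Then $X_{r+1}$ is the $K$-span of
\[
Y_r=\{y\in\overline K\mid y^p-y\in X_r\}.
\]
Consequently $R_r=B_r$ for every $r$.
\end{Prop}
\begin{proof}
We first show that $Y_r\subseteq X_{r+1}$. Suppose that $y^p-y\in R_r$ and set $T=\supp(y)^{(r)}$. The supports of $y^p$ and $y$ agree outside $\supp(y^p-y)$, so $pT=T$. A well-ordered subset of $\R$ with this property is contained in $\{0\}$. Hence $y\in R_{r+1}$. Suppose instead that $y^p-y\in B_r$. For $a\in I^r$ we have $(ay)^p-ay=a(y^p-y)=0$, so $ay\in\F_p$. Hence $y\in B_{r+1}$.

For the converse, let $L/K$ be a finite Galois extension. We will construct a pair $(P,\Phi)$ and a $K$-linear map
\[
g\colon L\cap X_{r+1}\longrightarrow\mathcal P,\qquad\ker g=L\cap X_r,\qquad g(x^p)=\Phi(g(x)).
\]
By Lemma \ref{fixed}, the image of such a map is spanned by fixed vectors $g(y)$, and then $y\in Y_r$. Since also $X_r\subseteq Y_r$, this shows that $L\cap X_{r+1}$ lies in the span of $Y_r$.

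For the sequence $(B_r)$, let $J=\gal(L/K)^r$ and let $P=k^J$, with the coordinatewise Frobenius. Define
\[
g(x)=\big((\sigma_1-1)\cdots(\sigma_r-1)x\big)_{(\sigma_1,\ldots,\sigma_r)\in J}.
\]
The entries are $G$-invariant because $x\in B_{r+1}$. Thus $g(x)\in K^J\subseteq\mathcal P$, and $g$ has the required properties.

For the sequence $(R_r)$, let $P$ be the space of functions $f\colon\R\to k$ with well-ordered support, modulo those for which $0\notin\supp(f)^{(r)}$. The formula $(\Phi f)(\delta)=f(\delta/p)^p$ defines a $p$-linear bijection of $P$. For $x=\sum a_\gamma t^\gamma\in R_{r+1}$ and $\gamma\in\R$, let $g_\gamma(x)$ be the class of the function $\delta\mapsto a_{\gamma+\delta}$. It is nonzero exactly when $\gamma\in\supp(x)^{(r)}$, and this set is finite below every real bound. Therefore
\[
g(x)=\sum_\gamma g_\gamma(x)t^\gamma
\]
belongs to $\mathcal P$, and it vanishes exactly when $x\in R_r$. The map $g$ is additive, and $g_{p\gamma}(x^p)=\Phi(g_\gamma(x))$. Finally, take $c=\sum c_\delta t^\delta\in K$. Only finitely many terms of $c$ contribute to the coefficients of $cx$ near a given $\gamma$. Hence $g_\gamma(cx)=\sum_\delta c_\delta g_{\gamma-\delta}(x)$, which says that $g$ is $K$-linear.
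\end{proof}

\begin{Teo}\label{equal}
In equal characteristic, $\lambda_r(x)=\mu_r(x)$ for all $x\in C$ and $r\in\N_0$. If $x\in\overline K$, this common value is $\sup\{v(x-y)\mid y\in R_r\}$.
\end{Teo}
\begin{proof}
Let $L/K$ be a finite extension, and for $x\in L$ put
\[
\nu(x)=\sup\{v(x-y)\mid y\in L\cap R_r\}.
\]
By Proposition \ref{filtr}, the three maps $\lambda_r$, $\mu_r$ and $\nu$ induce norms on the finite-dimensional space $L/(L\cap R_r)$. So they differ by a bounded amount. Each of them is multiplied by $p$ when $x$ is replaced by $x^p$. For $\lambda_r$ and $\mu_r$ this is \eqref{power}, and for $\nu$ it holds because Frobenius is bijective on $L\cap R_r$. Applying the bound to $x^{p^n}$ and letting $n\to\infty$, we find that the three maps are equal.

This proves both assertions on $\overline K$. The first extends to $C$ by \eqref{perturb}, since $\lambda_r\geq v$ and $\mu_r\geq v$.
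\end{proof}

\section{The mixed characteristic case}
From now on $\HH$ has mixed characteristic. The objects of the previous section are denoted by $\HH^\flat$, $K^\flat$, $C^\flat$ and $R_r^\flat$.

\subsection{Tilting and Witt vectors}\label{sectilt}
The map $\sum[a_\gamma]p^\gamma\mapsto\sum a_\gamma t^\gamma$ induces a ring isomorphism $\VR_\HH/p\simeq\VR_{\HH^\flat}/t$, which restricts to $\VR_K/p\simeq\VR_{K^\flat}/t$. Thus $\HH$ and $K$ are perfectoid fields with tilts $\HH^\flat$ and $K^\flat$. By the tilting equivalence \cite[Theorem 3.7 and Proposition 3.8]{Sch}, the tilt of $C$ is $C^\flat$, and the induced action identifies $G$ with $\gal(\Kf/K^\flat)$. In particular, the isomorphism
\begin{equation}\label{modp}
\VR_C/p\simeq\VR_{C^\flat}/t
\end{equation}
is $G$-equivariant and preserves the part of the support lying in $[0,1)$.

Fix $n\geq1$. We use two standard facts about a perfect ring $E$ of characteristic $p$. First, $W_n(E)$ is its unique flat lift to $\Z/p^n$. Second, for a $\Z/p^n$-algebra $D$, every homomorphism $E\to D/p$ lifts uniquely to $W_n(E)\to D$. As in \cite{Ke2}, they give
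\[
W_n(\HH^\flat)=W_n(k)((t^\Gamma)),
\]
so that Witt vectors have supports. The Frobenius automorphism $\varphi$ multiplies supports by $p$. The subring $W_n(\VR_{\HH^\flat})$ consists of the series with non-negative support, and $W_n(K^\flat)$ of those with no finite limits. The substitution $t^\gamma\mapsto p^\gamma$ is Fontaine's map modulo $p^n$. It restricts to a $G$-equivariant homomorphism
\[
\Theta\colon W_n(\VR_{\Kf})\longrightarrow\VR_C/p^n.
\]
By \eqref{modp}, $\Theta$ is surjective modulo $p$, and hence surjective.

\subsection{Lifting the filtration}
Set
\[
U_r=\{z\in W_n(\Kf)\mid\supp(z)^{(r)}=\emptyset\mbox{ and }I^rz=0\}.
\]
This is a $W_n(K^\flat)$-module, stable under $\varphi$ and $\varphi^{-1}$.

\begin{Lema}\label{lift}
Every $y\in R_r^\flat$ is the reduction of an element of $U_r$. If $v(y)>0$, this element can be chosen in $W_n(\VR_{\Kf})$.
\end{Lema}
\begin{proof}
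The first paragraph of the proof of Proposition \ref{filtr} applies to Witt vectors, since the $\varphi$-fixed elements form $\Z/p^n$. It shows that
\[
z\in W_n(\Kf),\ \ \varphi(z)-z\in U_r\ \Longrightarrow\ z\in U_{r+1}.
\]
We prove the first assertion by induction on $r$, the case $r=0$ being trivial. The reductions of the elements of $U_{r+1}$ form a $K^\flat$-vector space. By Proposition \ref{filtr}, it is enough to lift an element $y$ with $y^p-y\in R_r^\flat$. Lift $y^p-y$ to $u\in U_r$. Since $\Kf$ is algebraically closed, there is $z\in W_n(\Kf)$ with $\varphi(z)-z=u$. After adding an integer to $z$, its reduction is $y$. Moreover $z\in U_{r+1}$.

Now suppose that $v(y)>0$. Let $y_1,\ldots,y_d$ be a basis of $K^\flat(y)\cap R_r^\flat$ over $K^\flat$, and choose lifts $z_i\in U_r$. There is $c\geq0$ such that all the supports of the $z_i$ are bounded below by $-c$, and
\[
v\Big(\sum a_iy_i\Big)\leq c+\min_iv(a_i)\qquad\mbox{for all }a_i\in K^\flat.
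\]
Choose $m$ with $p^mv(y)\geq2c$ and write $y^{p^m}=\sum a_iy_i$. Then $v(a_i)\geq c$, so $\sum[a_i]z_i$ has non-negative support. The element $\varphi^{-m}(\sum[a_i]z_i)$ is the desired lift.
\end{proof}

\begin{Teo}\label{mixed}
In mixed characteristic, $\lambda_r(x)=\mu_r(x)$ for all $x\in C$ and $r\in\N_0$.
\end{Teo}
\begin{proof}
We show that, for every $N\in\R$,
\begin{equation}\label{trunc}
\min\{\lambda_r(x),N\}=\min\{\mu_r(x),N\}.
\end{equation}
We use induction on the least $j\in\N_0$ such that $v(x)+j/2\geq N$. If $j=0$, both sides are $N$. Suppose that $j>0$. Multiplying $x$ by some $p^\gamma$ and adding $\gamma$ to $N$, we may assume that $v(x)=1/4$.

Choose $x^\flat\in\VR_{\Kf}$ corresponding to $x$ under \eqref{modp}. Then $\min\{\lambda_r,1\}$ takes the same value on $x$ and on $x^\flat$, and so does $\min\{\mu_r,1\}$. If $\lambda_r(x^\flat)<1$, then Theorem \ref{equal} gives $\lambda_r(x)=\mu_r(x)$.

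Otherwise, Theorem \ref{equal} provides $y\in R_r^\flat$ with $v(x^\flat-y)\geq3/4$. In particular $v(y)=1/4$. Take $n\geq\max\{N,1\}$, lift $y$ to $z\in U_r\cap W_n(\VR_{\Kf})$ by Lemma \ref{lift}, and let $b\in\VR_C$ represent $\Theta(z)$. The part of $\supp(b)$ below $n$ lies in $\supp(z)+\N_0$, so $\lambda_r(b)\geq n$. Since $\Theta$ is equivariant, $\mu_r(b)\geq n$. Finally, $b$ corresponds to $y$ under \eqref{modp}, so $v(x-b)\geq3/4=v(x)+1/2$. By induction \eqref{trunc} holds for $x-b$, and by \eqref{perturb} it holds for $x$.
\end{proof}

\section{Supports of algebraic elements}

\subsection{Growth of the limit points}
\begin{Teo}\label{growth}
Take $\theta\in\overline K\setminus K$. Let $H$ be the Galois group of the normal closure of $K(\theta)/K$, and let $p^m$ be its exponent. Then every $\lambda_r(\theta)$ is finite, and there are positive integers $A,B$ such that
\[
\lambda_{r+A}(\theta)=\lambda_r(\theta)+B\qquad\mbox{for all large }r.
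\]
The \textbf{slope} $\rho(\theta)=B/A$ satisfies
\[
\frac1{|H|}\leq\rho(\theta)\leq\frac1{p^{m-1}(p-1)},
\]
with equality on the right if $H$ is abelian.
\end{Teo}
\begin{proof}
Let $J$ be the augmentation ideal of $\Z_p[H]$. By Theorem \ref{mixed}, $\lambda_r(\theta)=\min v(J^r\theta)$. Write $\Q_p[H]=\Q_p\times\prod D_i$, where the first factor is the trivial representation and the $D_i$ are simple algebras with central idempotents $e_i$. We have $|H|e_i\in\Z_p[H]$. For $r\geq1$, the ideal $J^r$ is a full lattice in $\prod D_i$. Since $\theta\notin K$, some $e_i\theta$ is nonzero. Hence $\lambda_r(\theta)$ is finite.

An irreducible $\Q_p$-representation of a finite group has finitely many stable lattices up to powers of $p$. Indeed, fix one such lattice $\Lambda$. By compactness there is $c$ such that the orbit of any element of $\Lambda\setminus p\Lambda$ spans a lattice containing $p^c\Lambda$. So every stable lattice has a multiple between $p^c\Lambda$ and $\Lambda$.

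Apply this to $D_i$, which is irreducible under $H\times H$, and to its lattices $e_iJ^r$. Since $e_iJ^{r+1}=J\cdot e_iJ^r$, we find a positive integer $A$ and integers $B_i$ such that
\[
e_iJ^{r+A}=p^{B_i}e_iJ^r\qquad\mbox{for all }i\mbox{ and all large }r.
\]
Among the indices with $e_i\theta\neq0$, let $\Sigma$ be the set of those for which $B_i$ takes its least value $B$. Put $e=\sum_{i\in\Sigma}e_i$. We have
\[
|H|\bigoplus_{i\in\Sigma}e_iJ^r\subseteq eJ^r\subseteq\bigoplus_{i\in\Sigma}e_iJ^r.
\]
Thus, for a fixed large $r$, the lattices $p^{-Bj}eJ^{r+Aj}$ with $j\in\N_0$ are finite in number. After multiplying $A$ and all the $B_i$ by a common factor, we obtain $eJ^{r+A}=p^BeJ^r$ for all large $r$. In particular $\min v(eJ^r\theta)=rB/A+O(1)$. For $i\notin\Sigma$, either $e_i\theta=0$, or the values on $e_iJ^r\theta$ are at least $rB_i/A-O(1)$ with $B_i>B$. Therefore $\lambda_r(\theta)=\min v(eJ^r\theta)$ for large $r$, and the recurrence follows.

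Since $H$ is a $p$-group, $J^{|H|}\subseteq p\Z_p[H]$. This gives $\lambda_{r+|H|}(\theta)\geq\lambda_r(\theta)+1$, and hence $B/A\geq1/|H|$.

Put $\varepsilon=1/(p^{m-1}(p-1))$ and $V=\Q_p[H]\theta$. The group $H$ acts faithfully on $V$, and $v$ is a norm on $V$. If $\sigma\in H$ has order $p^m$, then $\sigma-1$ has an eigenvalue of value $\varepsilon$ on $V\otimes\overline{\Q}_p$. As the elements $\tau\theta$ with $\tau\in H$ span $V$, we get
\[
\min_{\tau\in H}v\big((\sigma-1)^r\tau\theta\big)\leq r\varepsilon+O(1).
\]
Since $(\sigma-1)^r\tau\in J^r$, this proves that $B/A\leq\varepsilon$. If $H$ is abelian, then $V\otimes\overline{\Q}_p$ is a sum of characters. On each of them $J^r$ acts by scalars of value at least $r\varepsilon$, so $B/A\geq\varepsilon$.
\end{proof}

For the rest of the paper $\Gamma=\Q$. Then $K$ is the completion of $\bigcup_jF(p^{1/j})$. By Krasner's lemma, an element algebraic over $F$ belongs to $K$ if and only if it belongs to some $F(p^{1/j})$.

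\begin{Obs}\label{transc}
For $\theta\in\overline K\setminus K$, the numbers $\lambda_r(\theta)$ are finite and tend to $\infty$, so $\supp(\theta)$ has order type $\omega^\omega$. This recovers the theorem of Wang and Yuan. On the other hand, for odd $p$ the series
\[
x=\sum_{r\geq0}\ \sum_{1\leq i_1<\cdots<i_r}p^{\,r-p^{-i_1}-\cdots-p^{-i_r}}
\]
has order type $\omega^\omega$ and support in $T_{1,2}$. It satisfies $\lambda_r(x)=r$, so it is transcendental over $K$ by Theorem \ref{growth}.
\end{Obs}

\subsection{Answer to Question \ref{Qdigits}}\label{secupper}
\begin{Teo}\label{digits}
\begin{enumerate}
\item A set $S\subseteq\Q$ is contained in the support of an element algebraic over $F$ if and only if $S+m\subseteq T_{a,c}$ for some positive integers $a,c,m$.
\item Let $\theta$ be algebraic over $F$ and not in any $F(p^{1/j})$. Let $a$ be a positive integer with $a\supp(\theta)\subseteq\Z[1/p]$. Then, as $N\to\infty$,
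\[
\sup\{s(a\gamma)\mid\gamma\in\supp(\theta),\ \gamma<N\}\geq\frac N{\rho(\theta)}-O(1)\geq(p-1)N-O(1).
\]
\end{enumerate}
\end{Teo}

The number $s(q)$ is the least number of negative powers of $p$ whose sum is congruent to $-q$ modulo $\Z$. Hence
\[
s(q+q')\leq s(q)+s(q')\quad\mbox{and}\quad s(pq)\leq s(q).
\]
So $T_{a,c}$ is closed under addition and contains $\N_0$. It is contained in $T_{ap,c}$, and in $T_{ad,cd}$ for every positive integer $d$.

\begin{proof}[Proof of Theorem \ref{digits} {\rm(2)}]
Let $Z_b$ be the set of sums of $b$ elements of the compact set $\{0\}\cup\{-p^{-i}\mid i\geq1\}$, with $Z_0=\{0\}$. Then $Z_b$ is compact. A sequence of distinct elements of $Z_b$ has a subsequence in which every summand is constant or tends to $0$, and at least one tends to $0$. Hence the limit points of $Z_b$ lie in $Z_{b-1}$, and $\Z+Z_b$ has no limit point of order $b+1$.

If the supremum in the statement is $b<\infty$, then $a\gamma\in\Z+Z_b$ for every $\gamma<N$ in the support. It follows that $\lambda_{b+1}(\theta)>N$. Since $\lambda_r(\theta)=\rho(\theta)r+O(1)$ by Theorem \ref{growth}, the assertion follows.
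\end{proof}

Call a set $S\subseteq\Q$, bounded below, \textbf{admissible} if for every $N$ there is a positive integer $a$ such that $s(a\gamma)$ is defined and bounded on $S\cap(-\infty,N)$. The next lemma is due to Kedlaya \cite{Ke2,Ke3}. We include the argument, which is short in our setting.

\begin{Lema}\label{admissible}
The support of every element of $C$ is admissible.
\end{Lema}
\begin{proof}
Admissibility is preserved by finite unions, by sums of two sets and by multiplication by $p^{\pm1}$. It holds for sets that are finite below every real bound.

Suppose that $u\in\HH^\flat$ has admissible support, with negative part $S^-$ and positive part $S^+$. The roots of $y^p-y=u$ are supported on
\[
\{0\}\cup\bigcup_{n\geq1}p^{-n}S^-\cup\bigcup_{n\geq0}p^nS^+.
\]
For $\gamma\in S^-$ and a suitable $a$, the number $s(a\gamma/p^n)$ is at most the sum of all the base-$p$ digits of $-a\gamma$, which is bounded on $S^-$. Only finitely many of the sets $p^nS^+$ meet a given bounded interval. So the roots have admissible support.

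As $G$ is a pro-$p$ group, a power of $I$ annihilates any given element of $\Kf$. By Proposition \ref{filtr}, every element of $\Kf$ therefore has admissible support. The same holds in $W_n(\Kf)$, because $[y]$ is the $p^n$-th power of the coefficientwise lift of $y^{1/p^n}$. The lemma now follows from the surjectivity of $\Theta$ for every $n$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{digits} {\rm(1)}]
Let $\mathcal A_{a,c}$ be the set of series supported on $T_{a,c}$. By \eqref{carry}, it is a closed subring of $\HH$. These rings form a directed family, so $E=\bigcup_{a,c}\mathcal A_{a,c}[1/p]$ is a ring. It contains $F$ and all the monomials. By Lemma \ref{admissible}, it contains every truncation of an element of $C$ at a real bound.

Suppose that $h\in p^{-m}\mathcal A_{a,c}$ and $v(h)=\varepsilon>0$. For $\gamma\in\supp(h)$ we have
\[
s(a\gamma)\leq c(\gamma+m)\leq c(1+m/\varepsilon)\gamma.
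\]
Thus every element of $E$ of positive value lies in one of the rings $\mathcal A_{a,c'}$. In particular $(1-h)^{-1}\in E$, and $E$ is a field.

Let $\theta$ have minimal polynomial $f$ over $F$, and let $\theta_0\in E$ be its truncation at a large bound $N$. We must show that $\theta\in E$, so we may assume that $\theta_0\neq\theta$. Write $f(\theta_0+X)=\sum f_iX^i$ and $\delta=-f_0/f_1$. As $N\to\infty$, the $f_i$ converge, $f_1\to f'(\theta)\neq0$ and $\delta\to0$. The equation $f(\theta_0+\delta Y)=0$ becomes
\[
Y=1-\sum_{i\geq2}h_iY^i,\qquad h_i=f_i\delta^{i-1}/f_1\in E.
\]
For large $N$ all the $h_i$ have positive value, so they lie in a single ring $\mathcal A_{a,c}$. Iterating from $Y=1$ gives a solution in this closed ring. The resulting root $\theta_0+\delta Y\in E$ of $f$ tends to $\theta$ as $N\to\infty$. Hence it equals $\theta$ for large $N$.
\end{proof}

\subsection{Algebraic elements with large support}\label{secconverse}
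We now prove the sufficiency in Theorem \ref{digits} (1). Given $a$ and $c$, choose $l\geq1$ with $d:=p^{l-1}(p-1)\geq c$. Then multiply $a$ by a power of $p$ so that $a\geq d$. These changes can only enlarge $T_{a,c}$, and multiplication by $p^{-m}$ translates supports. So the following result is enough.

\begin{Prop}\label{large}
If $d=p^{l-1}(p-1)$ and $a\geq d$, then there is $\theta$ algebraic over $F$ with $T_{a,d}\subseteq\supp(\theta)$.
\end{Prop}
\begin{proof}
Put $\ell(X)=\sum_{j\geq0}X^{p^j}/p^j$. The Artin--Hasse series $\exp\ell(X)=\sum\epsilon_bX^b$ has coefficients in $\Z_p$, and $\epsilon_b=1/b!$ for $b<p$. By its Newton polygon, $\ell$ has exactly $d$ roots of value $1/d$, and they are the roots of an Eisenstein polynomial over $\Z_p$. Fix one of them, $\pi$.

\emph{An algebraic series.} For $n\in\N_0$, let $y_n\in\HH$ be the image under $t^q\mapsto p^{q/a}$ of
\[
\sum_{b_1+b_2+\cdots=n}\Big(\prod_i\epsilon_{b_i}\Big)t^{-\sum_ib_ip^{-i}}\in\Z_p((t^\Q)).
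\]
This is a Hahn series because $\{-p^{-i}\mid i\geq1\}$ is well-ordered. We have $y_0=1$ and $v(y_n)\geq-n/(pa)$. Put $y(X)=\sum y_nX^n$. Consider the identity of symmetric functions
\[
\prod_i\exp\ell(Xx_i)=\exp\Big(\sum_{j\geq0}\frac{X^{p^j}}{p^j}\sum_ix_i^{p^j}\Big).
\]
Substituting $x_i=t^{-1/p^i}$ and mapping to $\HH$, we obtain
\[
\log y(X)=\sum_{j\geq0}\frac{X^{p^j}}{p^j}\Big(\xi+\sum_{0\leq i<j}p^{-p^i/a}\Big),\qquad\xi=\sum_{i\geq1}p^{-1/(ap^i)}.
\]
Let $\pi'$ be any conjugate of $\pi$. Since $v(y_n\pi'^n)\geq n(1/d-1/(pa))$ and $pa>d$, this identity can be evaluated at $\pi'$. The coefficient of $\xi$ becomes $\ell(\pi')=0$, and the remaining series converges in the complete field $\Q_p(\pi',p^{1/a})$. So $y(\pi')^{p^N}=\exp(p^N\log y(\pi'))$ lies in this field for large $N$. In particular, $y(\pi')$ is algebraic over $\Q_p$.

Write $\pi^n=\sum_{j<d}z_{n,j}\pi^j$ with $z_{n,j}\in\Z_p$, and put $\eta_j=\sum_nz_{n,j}y_n$. Then $y(\pi')=\sum_j\eta_j\pi'^j$ for all $d$ conjugates $\pi'$. Solving this Vandermonde system shows that every $\eta_j$ is algebraic over $\Q_p$.

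Choose a $\Z_p$-linear isomorphism $\psi\colon\Z_p[\pi]\to W(\F_{p^d})$. It preserves divisibility by powers of $p$, so $v(\psi(w))=\lfloor v(w)\rfloor$ for $w\neq0$. The element
\[
\eta=\sum_{j<d}\psi(\pi^j)\eta_j=\sum_n\psi(\pi^n)y_n
\]
is algebraic over $\Q_p$.

\emph{Its coefficients.} Fix $q\in\Z[1/p]\cap[0,1)$ and put $\kappa=s(-q)$, the sum of the base-$p$ digits of $q$. For $x\in\HH$, write the sum of the terms of $x$ with exponent in $(-q+\Z)/a$ as $c_q(x)p^{-q/a}$. The map $c_q\colon\HH\to F(p^{1/a})$ is continuous and $F(p^{1/a})$-linear. By the definition of $\HH$, it can be computed termwise from any representative in $W(k)((t^\Q))$. Therefore
\[
c_q(\eta)=\sum_{h\geq0}\psi(w_{q+h})p^{-h/a},\qquad w_{q+h}=\sum_{\sum_ib_ip^{-i}=q+h}\ \prod_i\epsilon_{b_i}\pi^{b_i}.
\]
Carrying from a position $i\geq2$ with $b_i\geq p$ lowers $\sum b_i$. So every tuple in the last sum has $\sum b_i\geq\kappa+ph$. For $h=0$, equality holds only for the tuple of digits of $q$, and then $\prod\epsilon_{b_i}$ is a unit. Hence
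\[
v(w_q)=\frac\kappa d\qquad\mbox{and}\qquad v(w_{q+h})\geq\frac{\kappa+ph}d.
\]
The term of $c_q(\eta)$ with $h=0$ has value $\lfloor\kappa/d\rfloor$. Since $pa\geq2d$, the term with $h=aj$, $j\geq1$, has value at least $\lfloor\kappa/d\rfloor+j$. The terms with $a\nmid h$ are zero or have non-integral value. Consequently $c_q(\eta)$ is a nonzero element of $F_1:=W(\F_{p^d})[1/p](p^{1/a})$, and
\begin{equation}\label{coefbound}
v(c_q(\eta))\leq\kappa/d.
\end{equation}

\emph{Filling in the support.} Choose $\beta_0,\beta_1,\ldots\in\overline{\F}_p\subseteq k$ such that $\beta_n\notin k_n:=\F_{p^d}(\beta_0,\ldots,\beta_{n-1})$, and set
\[
u=\sum_{n\geq0}[\beta_n]p^{n/a}\in F(p^{1/a}).
\]
Let $z\in F_1$ be nonzero, with leading coefficient $\bar z$. The coefficient of $zu$ at $v(z)+n/a$ lies in $\bar z\beta_n+k_n$, so it is nonzero. Thus $\supp(zu)=v(z)+\frac1a\N_0$.

Put $\theta=u\eta$, which is algebraic over $F$. Every $\gamma\in T_{a,d}$ has the form $(n-q)/a$, with $n\in\Z$ and $q$ as above. Moreover $n/a\geq\gamma\geq s(a\gamma)/d=\kappa/d$. By \eqref{coefbound}, $n/a$ lies in the support of $uc_q(\eta)=c_q(\theta)$. Hence $\gamma\in\supp(\theta)$.
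\end{proof}

\subsection{Concrete examples}\label{secexamples}
If the group $H$ of Theorem \ref{growth} is cyclic with generator $\sigma$, then Theorem \ref{mixed} reads $\lambda_r(\theta)=v((\sigma-1)^r\theta)$. We first treat the equation singled out by Kedlaya.

\begin{Prop}
Let $\theta$ be a root of $x^p-p^{p-1}x-p^{p-1}$. Then
\[
\lambda_1(\theta)=1,\qquad\lambda_r(\theta)=1+\frac rp\quad(2\leq r\leq p),
\]
and $\lambda_{r+p-1}(\theta)=\lambda_r(\theta)+1$ for every $r\geq1$.
\end{Prop}
\begin{proof}
The element $\alpha=\theta/p$ satisfies $\alpha^p-\alpha=1/p$. Hence $L=\Q_p(\alpha)$ is totally ramified of degree $p$, with uniformizer $\varpi=1/\alpha$. If $v(\beta)=-1/p$ and $v(\beta^p-\beta-1/p)>0$, then the polynomial $(\beta+Y)^p-(\beta+Y)-1/p$ reduces to $Y^p-Y$. Taking $\beta=\alpha$, Hensel's lemma shows that $L/\Q_p$ is cyclic, with a generator $\sigma$ such that $v(\sigma\alpha-\alpha)=0$. Taking $\beta=\sum_{i\geq1}p^{-1/p^i}$, we get $v(\alpha-\beta)\geq0$, so $\alpha\notin K$. Thus $H=\langle\sigma\rangle$ and $\lambda_1(\alpha)=0$.

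In $\Z_p[H]$, the element $(\sigma-1)^p$ is a unit multiple of $p(\sigma-1)$. This gives the recurrence, and in particular $\lambda_p(\alpha)=1$. Since $v(\sigma\varpi-\varpi)=2/p$, we have $v(\sigma b-b)\geq v(b)+1/p$ for $b\in L$, and $v(\sigma b-b)\geq2/p$ for $b\in\VR_L$. Hence $\lambda_2(\alpha)\geq2/p$ and $\lambda_{r+1}(\alpha)\geq\lambda_r(\alpha)+1/p$. Together with $\lambda_p(\alpha)=1$, these inequalities force $\lambda_r(\alpha)=r/p$ for $2\leq r\leq p$. Finally, $\lambda_r(\theta)=1+\lambda_r(\alpha)$.
\end{proof}

\begin{Prop}
Let $p$ be odd and let $\zeta$ be a primitive $p^n$-th root of unity, with $n\geq2$. Then
\[
\lambda_r(\zeta)=\frac r{p^{n-2}(p-1)}\qquad\mbox{for every }r\in\N_0.
\]
\end{Prop}
\begin{proof}
The expansion in \cite{WY0}, recalled in \cite[Section 3]{WY1}, shows that a primitive $p^2$-th root of unity has a finite limit point in its support. So it does not lie in $K$. Since $H$ is a $p$-subgroup of $(\Z/p^n)^\times$, it is therefore generated by $\sigma\colon\zeta\mapsto\zeta^{1+p}$.

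Put $\chi=\zeta^p$ and $\varepsilon=v(\chi-1)=1/(p^{n-2}(p-1))$. The element $\chi-1$ is a uniformizer of $\Q_p(\chi)$, and $v(\sigma\chi-\chi)\geq p\varepsilon$. Hence every nonzero $u\in\Q_p(\chi)$ satisfies
\[
v(\sigma u-u)\geq v(u)+(p-1)\varepsilon>v(u)+\varepsilon.
\]
It follows that
\[
(\sigma-1)(\zeta u)=\zeta\big((\chi-1)\sigma u+(\sigma u-u)\big)
\]
has the form $\zeta u'$, with $u'\in\Q_p(\chi)$ and $v(u')=v(u)+\varepsilon$. Starting from $u=1$, we obtain $v((\sigma-1)^r\zeta)=r\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem{Ber} A. Berarducci, \emph{Factorization in generalized power series}, Trans. Amer. Math. Soc. \textbf{352} (2000), 553--577.

\bibitem{Dw} B. Dwork, \emph{On the zeta function of a hypersurface}, Publ. Math. IH\'ES \textbf{12} (1962), 5--68.

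\bibitem{Ke1} K. S. Kedlaya, \emph{The algebraic closure of the power series field in positive characteristic}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3461--3470.

\bibitem{Ke2} K. S. Kedlaya, \emph{Power series and $p$-adic algebraic closures}, J. Number Theory \textbf{89} (2001), 324--339.

\bibitem{Ke3} K. S. Kedlaya, \emph{On the algebraicity of generalized power series}, Beitr. Algebra Geom. \textbf{58} (2017), 499--527.

\bibitem{Lam} D. Lampert, \emph{Algebraic $p$-adic expansions}, J. Number Theory \textbf{23} (1986), 279--284.

\bibitem{LB} J. Le Borgne, \emph{Optimisation du th\'eor\`eme d'Ax-Sen-Tate et application \`a un calcul de cohomologie galoisienne $p$-adique}, Ann. Inst. Fourier \textbf{60} (2010), 1105--1123.

\bibitem{Nov} J. Novacoski, \emph{On the distances of an element to its conjugates}, arXiv:2505.15258.

\bibitem{Poo} B. Poonen, \emph{Maximally complete fields}, Enseign. Math. \textbf{39} (1993), 87--106.

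\bibitem{Ray} F. J. Rayner, \emph{An algebraically closed field}, Glasgow Math. J. \textbf{9} (1968), 146--151.

\bibitem{Sch} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem{WY0} S. Wang and Y. Yuan, \emph{Truncated expansion of $\zeta_{p^n}$ in the $p$-adic Mal'cev--Neumann field}, preprint.

\bibitem{WY1} S. Wang and Y. Yuan, \emph{On the $p$-adic transcendence of $\sum_{k=1}^\infty p^{-1/p^k}$}, arXiv:2509.24609.

\bibitem{WY2} S. Wang and Y. Yuan, \emph{$p$-adic Hahn series with sparse support}, arXiv:2607.06944.

\bibitem{WY3} S. Wang and Y. Yuan, \emph{The order types of the supports of $p$-adic algebraic Hahn series}, arXiv:2610.13014.

\end{thebibliography}

\end{document}
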